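# Cumulativity on arbitrary domains: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabbay and Schlechta showed that, when the domain is not closed under finite unions, Cumulativity splits into a strictly increasing scale of conditions, one for each ordinal. We prove this with one uniform example, whose verification is a single short claim. We also give short proofs of their representation theorems for smooth structures and for essentially smooth higher structures. The last theorem needs a proviso about empty choice sets, which we show to be necessary. Our construction for it has level 2 instead of level 3, which answers a question of theirs.

## 1 Introduction

### 1.1 Overview

Cumulativity [Gab85] says that adding conclusions to the premises does not change what follows. For a model choice function $\mu$, it is the condition $(\mu CUM)$ below. Its connection with smooth preferential structures [KLM90] relies on disjunction, that is, on closure of the domain under finite unions. Some systems, such as Plausibility Logic [Leh92], lack this closure.

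The book [GS08] has no single numbered main theorem. The new result which it ranks highest (Section 4.1, proved in Example 4.2.4) is that $(\mu CUM)$ then breaks up into pairwise different conditions $(\mu Cum\,\alpha)$. This is our Theorem 3.1. We also prove the representation theorems which go with it, and the result on higher structures which the book marks as its main technical one. No result from the literature is used in the proofs.

| Result | Proof in [GS08] | Proof here |
|---|---|---|
| The scale $(\mu Cum\,\alpha)$ is strict (Theorem 3.1) | separate successor and limit stages; case analyses for intersections, Cumulativity and reachability | one kind of stage, one claim |
| Smooth structures, any domain (Proposition 4.1) | choice functions, an auxiliary structure, infinite repair sequences | one explicit relation |
| Transitive smooth structures (Proposition 4.3) | copies indexed by trees | one explicit relation |
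| Essentially smooth structures (Proposition 5.1) | three levels, each indexed by choice functions | two explicit levels |

### 1.2 Historical remarks

The conditions $(\mu Cum\,\alpha)$, the hulls $H(U,u)$ and $H(U)$, and the original example go back to [Sch06], which builds on [Sch04]; see also [GS08a]. Higher structures come from [GS08b]. We know of no later simplification of these proofs.

Our example borrows two ingredients from the original one: a non-transitive chain of three elements, and globally minimal elements which guard the limit stages. The new step is to treat *every* stage like a limit stage. This removes the case distinctions.

In all representation proofs, we index the copies of $x$ by the sets from which $x$ is chosen. This idea is due to Kraus, Lehmann and Magidor [KLM90, Section 5], whose states are pairs of a formula and a normal world for it. Proposition 4.3 is essentially their construction, written for sets. In Propositions 4.1 and 5.1 we use the same copies, with different relations, on domains without closure properties.

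## 2 Basic definitions

Fix a set $Z$, a domain $\mathcal Y\subseteq\mathcal P(Z)$, and $\mu:\mathcal Y\to\mathcal P(Z)$. Unless said otherwise, $U,V,X,Y$ range over $\mathcal Y$. We write $(\cup)$ and $(\cap)$ for closure of $\mathcal Y$ under binary unions and intersections, and $(\bigcap)$ for closure under intersections of arbitrary non-empty families.

**Definition 2.1**

- $(\mu\subseteq)$: $\mu(X)\subseteq X$.
- $(\mu PR)$: $X\subseteq Y\Rightarrow\mu(Y)\cap X\subseteq\mu(X)$.
- $(\mu CUM)$: $\mu(X)\subseteq Y\subseteq X\Rightarrow\mu(X)=\mu(Y)$.
- $(\mu\subseteq\supseteq)$: $\mu(X)\subseteq Y,\ \mu(Y)\subseteq X\Rightarrow\mu(X)=\mu(Y)$.

**Definition 2.2** A sequence $\langle Y_\delta:\delta\le\alpha\rangle$ in $\mathcal Y$ is a *chain over $U$* iff, for all $\delta\le\alpha$,
$$\mu(Y_\delta)\subseteq W_\delta,\qquad\text{where } W_\delta:=U\cup\bigcup\{Y_\gamma:\gamma<\delta\}.$$
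For fixed $\alpha$, the following conditions quantify over all $U$ and all such chains.

- $(\mu Cum\,\alpha)$: $\mu(U)\cap\bigcap\{Y_\delta:\delta\le\alpha\}\subseteq\mu(Y_\alpha)$.
- $(\mu Cumt\,\alpha)$: $\mu(U)\cap Y_\alpha\subseteq\mu(Y_\alpha)$.

The second implies the first, and they agree for $\alpha=0$. Given $(\mu\subseteq)$, a chain can be prolonged by repeating its last member, so each condition implies its analogues for smaller ordinals.

**Fact 2.1** Assume $(\mu\subseteq)$.

1. $(\mu Cum\,0)$ implies $(\mu PR)$ and $(\mu\subseteq\supseteq)$.
2. $(\mu\subseteq\supseteq)$ implies $(\mu CUM)$. With $(\cap)$, the converse holds.

**Proof** (1) The condition reads $\mu(X)\subseteq Y\Rightarrow\mu(Y)\cap X\subseteq\mu(X)$. Its premise holds if $X\subseteq Y$, which gives $(\mu PR)$. If $\mu(X)\subseteq Y$ and $\mu(Y)\subseteq X$, it gives $\mu(Y)\subseteq\mu(X)$, and equality follows by symmetry.

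(2) If $\mu(X)\subseteq Y\subseteq X$, then also $\mu(Y)\subseteq X$. For the converse, $(\mu CUM)$ gives $\mu(X)=\mu(X\cap Y)=\mu(Y)$. □

**Definition 2.3** A *preferential structure* $\mathcal Z$ is a set of *copies* $\langle x,i\rangle$ of elements $x\in Z$, with a binary relation $\prec$ on the copies. An element may have no copy. If every element has exactly one, we identify the two and speak of a structure *without copies*.

A copy of $x$ *lies in* $X$ iff $x\in X$. It is *minimal in* $X$ iff, in addition, no copy lying in $X$ is below it. We let $\mu_{\mathcal Z}(X)$ be the set of elements with a copy minimal in $X$. The structure *represents* $\mu$ iff $\mu=\mu_{\mathcal Z}$ on $\mathcal Y$.

The structure is *smooth* iff, for all $X\in\mathcal Y$, every copy lying in $X$ is minimal in $X$ or is above a copy minimal in $X$.

Every $\mu_{\mathcal Z}$ satisfies $(\mu\subseteq)$ and $(\mu PR)$, since a copy minimal in $Y$ is minimal in each subset of $Y$ in which it lies.

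## 3 The scale of Cumulativity conditions

### 3.1 The case without $(\cup)$

**Theorem 3.1** For every ordinal $\kappa>0$ there are a domain $\mathcal Y$ and a function $\mu$ on $\mathcal Y$, given by a preferential structure without copies, such that

(a) $(\mu\subseteq)$ and $(\mu PR)$ hold,

(b) $(\mu CUM)$ holds,

(c) $(\bigcap)$ holds,

(d) $(\mu Cumt\,\alpha)$ holds for all $\alpha<\kappa$,

(e) $(\mu Cum\,\kappa)$ fails.

**The idea.** A chain collects ordinals. To collect $\beta$, it needs all smaller ordinals and a key $k_\beta$. Keys cannot be collected, so they must be present at the start. A violation occurs only when $\kappa$ is reached.

**Construction 3.1** Let $Z$ consist of the ordinals $\beta\le\kappa$, distinct new elements $k_\beta$ for $\beta\le\kappa$, called *keys*, and one further element $c$. The only related pairs are
$$k_\beta\prec\beta\quad(\beta\le\kappa),\qquad\qquad\kappa\prec c.$$
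Put
$$A:=\{c\}\cup\{k_\beta:\beta\le\kappa\},\qquad B:=\{c\}\cup\{\beta:\beta<\kappa\},$$
$$X_\beta:=\{c,k_\beta\}\cup\{\gamma:\gamma\le\beta\},\qquad \mathcal Y:=\mathcal P(A)\cup\mathcal P(B)\cup\{X_\beta:\beta\le\kappa\}.$$

Let $\mu$ choose the minimal elements. Neither $A$ nor $B$ contains a related pair, so $\mu(Y)=Y$ for their subsets. The remaining values are
$$\mu(X_\beta)=X_\beta-\{\beta\}\quad(\beta<\kappa),\qquad\qquad\mu(X_\kappa)=X_\kappa-\{\kappa,c\}.$$

**Claim 3.2** Let $\langle Y_\delta:\delta\le\alpha\rangle$ be a chain over $U$, and let $y\in\mu(U)\cap(Y_\alpha-\mu(Y_\alpha))$. Then every $X_\beta$, $\beta\le\kappa$, occurs in the chain, and $\alpha\ge\kappa$.

**Proof** If an element outside $U$ first appears in $Y_\delta$, it is not in $W_\delta$, so it belongs to $Y_\delta-\mu(Y_\delta)$. The values of $\mu$ therefore show:

$(*)$ Every key in the chain is in $U$. An ordinal $\beta\notin U$ can make its first appearance only in $X_\beta$.

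As $Y_\alpha\ne\mu(Y_\alpha)$, we have $Y_\alpha=X_\beta$ for some $\beta$. By $(*)$, $k_\beta\in U$, so $U=X_\beta$ or $U\subseteq A$. The first is impossible, as $y\in\mu(U)-\mu(X_\beta)$. Thus $U\subseteq A$ contains no ordinal, and hence $y=c$ and $\beta=\kappa$.

If $\gamma<\gamma'\le\kappa$, then $\gamma\in\mu(X_{\gamma'})$. So, by $(*)$, each occurrence of $X_{\gamma'}$ is preceded by one of $X_\gamma$. Since $X_\kappa$ occurs, all $X_\gamma$ occur, and their first positions increase strictly with $\gamma$. Hence $\alpha\ge\kappa$. □

**Proof of Theorem 3.1** (a) holds in every preferential structure.

(c) holds because two different sets $X_\beta$ intersect inside $B$, and $\mathcal Y$ contains all subsets of $A$ and of $B$.

(d) follows from Claim 3.2, and (b) from (d) with $\alpha=0$ and Fact 2.1.

For (e), note that $\mu(X_\beta)\subseteq A\cup\{\gamma:\gamma<\beta\}$. So $\langle X_\beta:\beta\le\kappa\rangle$ is a chain over $A$. The element $c$ is in $\mu(A)$ and in every $X_\beta$, but not in $\mu(X_\kappa)$. □

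### 3.2 The case with $(\cup)$

To complete the picture, we show that finite unions collapse the scale. Put
$$H(U):=\bigcup\{X\in\mathcal Y:\mu(X)\subseteq U\}.$$
The operator $H$ is monotone, and $(\mu\subseteq)$ gives $U\subseteq H(U)$.

**Fact 3.3** Assume $(\cup)$, $(\mu\subseteq)$, $(\mu PR)$ and $(\mu CUM)$.

1. If $\mu(U\cup Y)\subseteq H(U)$, then $Y\subseteq H(U)$ and $\mu(U)\cap Y\subseteq\mu(Y)$.
2. $(\mu Cumt\,\alpha)$ holds for all $\alpha$.

**Proof** By $(\mu\subseteq)$ and $(\mu PR)$, we always have $\mu(V\cup X)\subseteq\mu(V)\cup\mu(X)$. With $(\mu CUM)$, this gives
$$\mu(X)\subseteq V\ \Rightarrow\ \mu(V\cup X)=\mu(V).\tag{$\dagger$}$$

(1) Let $V:=U\cup Y$ and $v\in\mu(V)$. By hypothesis, $v\in X$ for some $X$ with $\mu(X)\subseteq U$. Then $v\in\mu(V\cup X)$ by $(\dagger)$, so $v\in\mu(U\cup X)=\mu(U)$ by $(\mu PR)$ and $(\dagger)$. Thus $\mu(V)\subseteq U$. It follows that $Y\subseteq V\subseteq H(U)$, and that $\mu(V)=\mu(U)$ by $(\mu CUM)$. Now apply $(\mu PR)$ to $Y\subseteq V$.

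(2) Take a chain over $U$. If $W_\delta\subseteq H(U)$, then $\mu(U\cup Y_\delta)\subseteq\mu(U)\cup\mu(Y_\delta)\subseteq H(U)$. By (1), $Y_\delta\subseteq H(U)$ and $\mu(U)\cap Y_\delta\subseteq\mu(Y_\delta)$. By induction, this holds for all $\delta\le\alpha$. □

## 4 Representation by smooth structures

### 4.1 Arbitrary domains

**Definition 4.1** A set $H\subseteq Z$ is *$u$-closed* iff $u\in Y$ and $\mu(Y)\subseteq H$ imply $Y\subseteq H$. Intersections of $u$-closed sets are $u$-closed. Let $H(U,u)$ be the least $u$-closed superset of $U$; [GS08] obtains the same set by transfinite iteration. We consider the condition

- $(HU,u)$: for all $u,U,Y$, if $u\in\mu(U)\cap Y$ and $\mu(Y)\subseteq H(U,u)$, then $u\in\mu(Y)$.

**Proposition 4.1** For any domain $\mathcal Y$, the following are equivalent.

1. $\mu$ is represented by a smooth preferential structure.
2. $\mu$ satisfies $(\mu\subseteq)$ and $(HU,u)$.
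3. $\mu$ satisfies $(\mu\subseteq)$ and all $(\mu Cum\,\alpha)$.

**Proof** $(1)\Rightarrow(2)$: Let $s$ be a copy of $u$ minimal in $U$. Let $H$ be the set of elements which have no copy below $s$, so $U\subseteq H$.

Suppose $u\in Y$ and $\mu(Y)\subseteq H$. Then no copy minimal in $Y$ is below $s$, so $s$ is minimal in $Y$ by smoothness. This gives $Y\subseteq H$ and $u\in\mu(Y)$. The first conclusion shows that $H$ is $u$-closed, so $H(U,u)\subseteq H$. The second then gives $(HU,u)$.

$(2)\Rightarrow(1)$: Take the copies $\langle u,U\rangle$ with $u\in\mu(U)$, and define
$$\langle v,V\rangle\prec\langle u,U\rangle\ :\Leftrightarrow\ v\notin H(U,u).$$
Each $\langle u,U\rangle$ is minimal in $U$, so $\mu(U)\subseteq\mu_{\mathcal Z}(U)$. Now let $\langle u,U\rangle$ lie in $Y$.

*Case 1:* $\mu(Y)\subseteq H(U,u)$. Then $Y\subseteq H(U,u)$, so $\langle u,U\rangle$ is minimal in $Y$. By $(HU,u)$, we have $u\in\mu(Y)$.

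*Case 2:* There is $v\in\mu(Y)-H(U,u)$. Then $\langle v,Y\rangle$ is minimal in $Y$ and is below $\langle u,U\rangle$.

The two cases give both smoothness and $\mu_{\mathcal Z}(Y)\subseteq\mu(Y)$.

$(2)\Rightarrow(3)$: Let $u\in\mu(U)$ belong to all members of a chain over $U$. By induction, all members are contained in $H(U,u)$. Apply $(HU,u)$ to the last one.

$(3)\Rightarrow(2)$: Let $u,U,Y$ be as in $(HU,u)$. Build a chain over $U$ as follows. As long as $W_\delta$ is not $u$-closed, choose $Y_\delta\ni u$ with $\mu(Y_\delta)\subseteq W_\delta$ and $Y_\delta\not\subseteq W_\delta$. The sets $W_\delta\subseteq Z$ increase strictly, so some $W_\alpha$ is $u$-closed and contains $H(U,u)$. Put $Y_\alpha:=Y$ and apply $(\mu Cum\,\alpha)$. □

A characterization has *size $\lambda$* iff it asserts, for all families $\langle Y_i:i<\lambda\rangle$ in $\mathcal Y$, a property depending only on the sets $Y_i$ and $\mu(Y_i)$.

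**Corollary 4.2** Representability by smooth structures has no characterization of fixed size, even on domains with $(\bigcap)$.

**Proof** Suppose there is one of size $\lambda$. Use Construction 3.1 with an infinite cardinal $\kappa>\lambda$. By Theorem 3.1(e) and Proposition 4.1, $\mu$ has no smooth representation, so some family of size $\lambda$ violates the property. This family omits some $X_\beta$.

The restriction of $\mu$ to $\mathcal Y-\{X_\beta\}$ therefore violates the property too, and its domain still satisfies $(\bigcap)$. But by Claim 3.2 it satisfies all $(\mu Cum\,\alpha)$, so it has a smooth representation, a contradiction. □

### 4.2 The transitive case

**Proposition 4.3** Assume $(\cup)$. Then $\mu$ is represented by a transitive smooth structure iff it satisfies $(\mu\subseteq)$, $(\mu PR)$ and $(\mu CUM)$.

**Proof** Necessity follows from Proposition 4.1 and Fact 2.1. For sufficiency, take the same copies as before, and define
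$$\langle v,V\rangle\prec\langle u,U\rangle\ :\Leftrightarrow\ U\subseteq V\text{ and }v\notin H(U).$$
This is transitive because $H$ is monotone. Each $\langle u,U\rangle$ is minimal in $U$. Let it lie in $Y$.

*Case 1:* $\mu(U\cup Y)\subseteq H(U)$. By Fact 3.3(1), $\langle u,U\rangle$ is minimal in $Y$, and $u\in\mu(Y)$.

*Case 2:* There is $v\in\mu(U\cup Y)-H(U)$. As $v\notin U$, we have $v\in Y$. So $\langle v,U\cup Y\rangle$ is minimal in $Y$ and is below $\langle u,U\rangle$.

As before, this gives smoothness and representation. □

## 5 Higher preferential structures

### 5.1 Definitions

The following definitions are those of [GS08, Section 6.1], in condensed notation.

**Definition 5.1** A *generalized preferential structure* $\mathcal X$ consists of copies and arrows, where parallel arrows are allowed. Every arrow starts at a copy. It *attacks* either a copy, and then has level 1, or an arrow of level $n$, and then has level $n+1$. A structure has *level $n$* iff all its arrows have level at most $n$. Only structures of finite level are considered.

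An arrow *starts in* $X$ iff its origin lies in $X$. It *lies in* $X$ iff both its origin and its destination do.

For $M\subseteq X\subseteq Z$, validity is defined by downward induction on the level. An arrow is a *valid $M\Rightarrow X$ arrow* iff

- it lies in $X$ and starts in $M$, and
- every attack on it which starts in $X$ is itself attacked by a valid $M\Rightarrow X$ arrow.

For $M=X$, we say *valid in $X$*. Finally, $\mu_{\mathcal X}(X)$ is the set of those $x\in X$ which have a copy not attacked by any arrow valid in $X$.

**Definition 5.2** $\mathcal X$ is *essentially smooth* iff, for all $X\in\mathcal Y$ and $M:=\mu_{\mathcal X}(X)$:

(E1) Every copy of every $x\in X-M$ is attacked by a valid $M\Rightarrow X$ arrow.

(E2) Every $x\in M$ has a copy $s$ such that each attack on $s$ starting in $X$ is attacked by a valid $M\Rightarrow X$ arrow.

### 5.2 The representation result

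Proposition 6.4.2 of [GS08] states that $(\mu\subseteq)$ and $(\mu\subseteq\supseteq)$ suffice for an essentially smooth representation of level 3. It also has a variant with $(\cap)$ and $(\mu CUM)$, which is covered by Fact 2.1(2). The authors ask whether level 3 is needed.

Their statement requires the following proviso.

- $(\mu\emptyset w)$: $\mu(Y)=\emptyset\Rightarrow Y\cap\mu(X)=\emptyset$ for all $X$.

This holds whenever non-empty sets have non-empty choice sets. It is used tacitly in [GS08], where the copies of $x$ are indexed by $\prod\{\mu(Y):x\in Y-\mu(Y)\}$. This product must be non-empty for each $x$ that is chosen from some set, and that is exactly $(\mu\emptyset w)$.

**Proposition 5.1** For any domain $\mathcal Y$, the following are equivalent.

1. $\mu$ satisfies $(\mu\subseteq)$, $(\mu\subseteq\supseteq)$ and $(\mu\emptyset w)$.
2. $\mu$ is represented by an essentially smooth structure of level 2.
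3. $\mu$ is represented by an essentially smooth structure of some finite level.

**Construction 5.1** Take the copies $\langle x,X\rangle$ with $x\in\mu(X)$.

*Level 1:* Draw an arrow $\langle y,Y\rangle\to\langle x,X\rangle$ iff $y\notin X$ or $\mu(X)\not\subseteq Y$.

*Level 2:* Attack this arrow from every $\langle z,X\rangle$ with $z\in\mu(X)-Y$.

**Proof** $(1)\Rightarrow(2)$: We use Construction 5.1, in which no arrow of level 2 is attacked.

(i) Let $x\in\mu(X)$. Consider an arrow $\langle y,Y\rangle\to\langle x,X\rangle$ with $y\in X$. Then $\mu(X)\not\subseteq Y$, so the arrow is attacked from some $\langle z,X\rangle$ with $z\in\mu(X)$. This attack is a valid $\mu(X)\Rightarrow X$ arrow. Since it is unattacked, the original arrow is not valid in $X$. Hence $x\in\mu_{\mathcal X}(X)$.

(ii) Let $x\in Y-\mu(Y)$, and let $\langle x,X\rangle$ be any copy of $x$. As $x\in\mu(X)$, we have $\mu(X)\ne\mu(Y)$, and $\mu(Y)\neq\emptyset$ by $(\mu\emptyset w)$. If $\mu(X)\not\subseteq Y$, take any $y\in\mu(Y)$. Otherwise, $(\mu\subseteq\supseteq)$ provides $y\in\mu(Y)-X$.

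In both cases the arrow $\langle y,Y\rangle\to\langle x,X\rangle$ exists, and all attacks on it start outside $Y$. So it is valid in $Y$, and is a valid $\mu(Y)\Rightarrow Y$ arrow. Hence $x\notin\mu_{\mathcal X}(Y)$.

Thus $\mu=\mu_{\mathcal X}$. Moreover, (i) shows (E2), and (ii) shows (E1).

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$: $(\mu\subseteq)$ holds by definition. If $\mu(Y)=\emptyset$, no arrow starts in $\mu(Y)$. By (E1), the elements of $Y$ then have no copies and are never chosen. This is $(\mu\emptyset w)$.

For $(\mu\subseteq\supseteq)$ we argue as in [GS08]. Let $\mu(X)\subseteq Y$, $\mu(Y)\subseteq X$ and $x\in\mu(X)-\mu(Y)$. Take the copy $s$ of $x$ given by (E2) for $X$. By (E1) for $Y$, some valid $\mu(Y)\Rightarrow Y$ arrow $a_1$ attacks $s$. It starts in $X$, so some valid $\mu(X)\Rightarrow X$ arrow $a_2$ attacks $a_1$.

Now $a_2$ starts in $Y$, so validity of $a_1$ yields a valid $\mu(Y)\Rightarrow Y$ arrow $a_3$ attacking $a_2$. Continuing alternately, we obtain arrows of all finite levels, a contradiction. So $\mu(X)\subseteq\mu(Y)$, and equality follows by symmetry. □

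### 5.3 Remarks

**Example 5.1** The proviso cannot be omitted. Let $\mathcal Y=\mathcal P(\{a,b\})$, and let $\mu$ be the identity except for $\mu(\{a\})=\emptyset$. Then $(\mu\subseteq)$, $(\cap)$, $(\mu CUM)$ and $(\mu\subseteq\supseteq)$ hold. But $(\mu\emptyset w)$ fails, as $a\in\mu(\{a,b\})$. So there is no essentially smooth representation at any level. Proposition 5.1 thus covers all cases in which the conclusion of the original statement is true.

**Example 5.2** Level 2 is optimal, as the following function from [GS08] shows. Let $\mu$ be the identity on $\mathcal P(\{a,b,c\})$, except for $\mu(\{a,b\})=\{b\}$. It satisfies condition (1) of Proposition 5.1. It violates $(\mu PR)$, which holds in all structures of level 1.

**Remark 5.2** We did not need Lemma 6.4.1 of [GS08], on which the original proof rests, but it too has a short proof. Assume $(\mu\subseteq)$ and $(\mu\subseteq\supseteq)$. In a level 1 structure in which all chosen elements have copies, let $a$ be an arrow from a copy of $y$ to a copy of $x$. Put
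$$\mathbf O:=\{Y:x\in Y-\mu(Y),\ y\in\mu(Y)\},\qquad\mathbf D:=\{X:x\in\mu(X),\ y\in X\}.$$
The lemma replaces $a$ by parallel arrows, and adds arrows of levels 2 and 3, so that one of the parallel arrows is valid in each $Y\in\mathbf O$ and none is valid in any $X\in\mathbf D$.

To achieve this, take one arrow $a_Y$ for each $Y\in\mathbf O$. For each $X\in\mathbf D$, add one attack on $a_Y$ as follows.

- If $\mu(X)\not\subseteq Y$, let it start in $\mu(X)-Y$.
- Otherwise, let it start at a copy of $x$, and attack it in turn from $\mu(Y)-X$. This set is non-empty by $(\mu\subseteq\supseteq)$, as $x\in\mu(X)-\mu(Y)$.

The attack added for $X$ starts in $X$ and is not answered from $X$, so $a_Y$ is not valid in $X$. Every attack on $a_Y$ either starts outside $Y$ or is answered by an unattacked arrow lying in $Y$, so $a_Y$ is valid in $Y$. □
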